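# How to Average Vectors Using a Few Bits (With or Without Interaction)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed mean estimation. Each of $n$ senders holds an arbitrary vector in the unit ball of $\mathbb R^d$ and may transmit $b$ bits per coordinate, and a receiver estimates the average. The cost is the worst-case expected squared error. Its optimal value has been known only up to constant factors.

We determine the optimal cost of interactive algorithms exactly, for every $n$ and $b$, as $d\to\infty$. For one-round algorithms, we determine the communication to within five bits per coordinate in total over all senders. In both models the cost is $(1+o(1))/(n(4^b-1))$ when $n$ and $d$ are large. For large $d$, the best possible relative gain over independent unbiased quantization is $\Theta(\log n/n)$ in one round and $\Theta(1/\sqrt n)$ with interaction. We also show that, for every compact input set and every bit budget, independent unbiased quantization is asymptotically optimal among all algorithms as $n$ grows.

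## 1 Introduction

In distributed mean estimation, $n$ senders hold vectors $x_1,\dots,x_n$ of norm at most one. Each sender transmits $b$ bits per coordinate, and a receiver outputs an estimate of $\bar x=\frac1n\sum_i x_i$. We ask how small the worst-case expected squared error can be.

This is the aggregation step of distributed and federated learning, where the vectors are gradients. With this application in mind, Ben Basat, Mitzenmacher, and Vargaftik [3] sought the exact cost of sending one number with one bit. They asked for corresponding bounds for more bits and for vectors.

For vectors, Suresh et al. [17] found the optimal cost up to constant factors, and much later work concerns the constant. DRIVE [19] attains about $(\pi/2-1)/n$ at $b=1$. EDEN [20] and related rotation-based quantizers [7, 25] have error about $\frac{\sqrt3\pi}{2}4^{-b}$ per vector for large $b$. A single unbiased quantizer cannot have variance below $1/(4^b-1)$ in high dimension [15].

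The single-sender bound does not settle the problem, because senders and receiver have other options. The senders may correlate their rounding errors [16]. The receiver may use one message as side information for decoding another [6, 13]. The estimate may be biased, and the parties may interact. Averaging independent quantizers is known to be optimal among *unbiased one-round* algorithms on the sphere, in the locally private setting [1, 10]. To our knowledge, no sharp bound was known for general algorithms.

The closest information-theoretic work concerns the Gaussian CEO problem and Gaussian sums [14, 21, 22], and has been applied to learning in [26]. There the inputs are Gaussian and their covariance is known to everyone. Here an adversary chooses the inputs, and every sender must respect the same budget whatever their geometry. We credit the tools taken from this literature where we use them.

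**Our contribution:** Our main result is the exact tradeoff for interactive algorithms. For $n\ge2$ and $d\to\infty$, the smallest $b$ that allows cost $\varepsilon\le1/2$ is given by
$$
4^{nb}=A\Big(A-\frac1{\varepsilon A}\Big)^{n-1},\qquad\text{where } A>0 \text{ solves }\ n\varepsilon A^2-(1+n\varepsilon)A=n-2. \tag{1}
$$
For $1/2\le\varepsilon<1$, it is given by $4^{nb}=1/\varepsilon$. Two rounds attain this bound. With more rounds, it is attained in time linear in $d$.

Next, we consider algorithms in which all senders transmit simultaneously. For every $n$ and $\varepsilon$, our upper and lower bounds on the *total* rate $nb$ differ by at most five bits. This gives the first two terms of the optimal cost and separates the two models.

Finally, we treat any compact input set and any number of bits. As $n$ grows, $n$ times the optimal cost converges to the variance of the best unbiased single-sender algorithm. Thus the unbiased problem of [3] governs the many-sender problem even when bias and interaction are allowed. Table 1 collects the results.

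| Scenario | Unbiased | Biased |
|---|---|---|
| Unit ball, interactive, any $n\ge 2$ | $v$ (Section 3) | Equation (1) (Theorem 10) |
| The same, $n=2$, $b\ge1/4$ | $v$ | $1/\sqrt{16^b-1}$ |
| The same, large $n$ | $v$ | $v\big(1-2\sqrt{v/n}+O(\frac{\log n}n)\big)$ |
| Unit ball, one round | $v$ | $v\big(1-\frac{v\ln n}{4^bn}+O(\frac1n)\big)$ (Theorem 12) |
| Any compact $\mathcal X$, $k$ bits, either model | $V(\mathcal X,k)$ | $V(\mathcal X,k)-o(1)$ (Theorem 3) |

**Table 1.** The optimal cost multiplied by $n$. Here $v=1/(4^b-1)$, and the first four rows are limits as $d\to\infty$.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $\log$ for the binary logarithm, and $z_+=\max\{z,0\}$. For random vectors, $\mathrm{mmse}(X\mid Y)=\mathbb E\|X-\mathbb E[X\mid Y]\|^2$. Mutual information is measured in nats. All maps are Borel measurable.

**Problem statement:** Sender $i$ holds $x_i$ in a compact set $\mathcal X\subset\mathbb R^d$, which is the unit ball unless stated otherwise. Each sender transmits at most $k\ge1$ bits in every execution. The parties share randomness $\omega$, independent of the inputs, which includes any private coins.

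In a *one-round* algorithm, the $k$ bits of sender $i$ depend only on $x_i$ and $\omega$. In an *interactive* algorithm, bits are written on a public board. Each bit may depend on the writer's input, the board, and $\omega$. The board and $\omega$ determine who writes next and when to stop. In both models, the output $\hat x$ is a function of $T=(\text{transcript},\omega)$.

The *cost* is $\sup_{x_1,\dots,x_n}\mathbb E\|\hat x-\bar x\|^2$. An algorithm is *unbiased* if $\mathbb E\hat x=\bar x$ for all inputs.

For $n\ge2$ and $0<\varepsilon<1$, let $b_{\rm int}(n,\varepsilon)$ be the infimum of all $b$ such that, for all large $d$, some interactive algorithm with $k\le bd$ has cost at most $\varepsilon$. Define $b_{\rm one}(n,\varepsilon)$ in the same way for one-round algorithms. Throughout, we write
$$D=n\varepsilon .$$

We use the standard rectangle property.

**Lemma 1.** *Suppose that the pairs $(X_i,Y_i)$ are independent of each other and of $\omega$, and that the algorithm is run on $X_1,\dots,X_n$. Then the pairs are independent given $T$.*

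*Proof.* For fixed $\omega$, the inputs that produce a given transcript form a product set. ∎

We also use a *crude quantizer* for vectors $x$ of norm at most $\rho$. It picks a shared uniform coordinate $j$, randomly rounds the $j$-th entry of $x$ to $\pm\rho$ without bias, and outputs $\pm\rho d\,e_j$. It is unbiased and sends one bit.

## 3 Algorithms without Coordination

Let $V(\mathcal X,k)$ be the infimum cost of unbiased algorithms with one sender. In *independent quantization*, every sender runs such an algorithm with its own randomness, and the receiver averages the results. This gives cost arbitrarily close to $V(\mathcal X,k)/n$.

### 3.1 Lattice Dithering

Subtractive dithering extends to lattices, and is nearly optimal when combined with entropy coding [23, 24, 27]. Appendix A proves the following fixed-length, worst-case form of this classical fact.

**Lemma 2.** *Fix $h,w,\delta>0$. For large $d$, a sender holding $z$ with $\|z\|^2\le hd$ can generate $y=z+\nu$ and send at most $\frac d2\log(1+h/w)+\delta d$ bits, so that the receiver recovers $y$ except with probability $e^{-\Omega(d)}$. The sender knows when recovery fails. The noise $\nu$ is independent of $z$, consists of i.i.d. bounded mean-zero blocks of constant length, and satisfies $\mathbb E\|\nu\|^2=wd$. Both parties use $O(d)$ real operations.*

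When recovery fails, the sender raises a flag and sends $y$ with the crude quantizer instead. The output is then exactly unbiased, and failures add only $\mathrm{poly}(d)e^{-\Omega(d)}$ to the variance. Taking $z=\sqrt d\,x$ and $h=1$ gives
$$
V(\text{unit ball},\lfloor bd\rfloor)\le\frac{1+o(1)}{4^b-1}\qquad(d\to\infty). \tag{2}
$$
The matching lower bound is known [15], and also follows from Corollary 6.

### 3.2 Optimality for Many Senders

For a random vector $Y$, let $Q_k(Y)=\inf_{|\mathcal C|\le2^k}\mathbb E\,\mathrm{dist}(Y,\mathcal C)^2$.

**Theorem 3.** *Let $\mathcal X\subset\mathbb R^d$ be compact and let $k\ge1$. Then*
$$
V(\mathcal X,k)=\sup\big\{Q_k(X+\Delta)-\mathbb E\|\Delta\|^2\big\}, \tag{3}
$$
*where the supremum is over finitely supported random pairs $(X,\Delta)\in\mathcal X\times\mathbb R^d$. Moreover, in both models:*

1. *The optimal unbiased cost is $V(\mathcal X,k)/n$ for every $n$.*
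2. *The optimal cost over all algorithms is $(V(\mathcal X,k)-o(1))/n$ as $n\to\infty$.*

The proof is in Appendix B. The idea is to regard an estimate of $\sum X_i$ as an estimate of $\sum(X_i+\Delta_i)$, whose error is at least $nQ_k(X+\Delta)$. The cross term between the estimation error and $\sum\Delta_i$ is the divergence of the bias under a tilt of the input distribution. A small bias cannot have a large divergence on average.

For example, take $\mathcal X=\{0,\frac12,1\}$ and $k=1$. Give these points probabilities $\frac14,\frac12,\frac14$, and let $\Delta=(X-\frac12)/2$. The expression in (3) equals $\frac3{32}-\frac1{32}=\frac1{16}$. Hence averaging the variance-$\frac1{16}$ algorithm of [3] is asymptotically optimal among all algorithms.

## 4 Lower Bounds

We now return to the unit ball and prove bounds for every $n$. Take an algorithm with cost at most $\varepsilon$, and rescale the ball to radius $\sqrt d$. For $t\in(0,1)$, set
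$$
r=1-t,\qquad s=1+(n-1)t,\qquad\text{so that } s-r=nt .
$$
Let $X_i=\theta+Z_i$, where $\theta\sim N(0,tI)$ and $Z_i\sim N(0,rI)$ are independent. Let $S=\sum_iX_i$. Each sender projects $X_i$ onto the ball and runs the algorithm. The receiver outputs $\hat S=n\hat x$.

We first bound the effect of the projection. Let $P(X)$ be $X$ minus its projection. This function is odd, and
$$\mathbb E\|P(X_i)\|^2\le\mathbb E(\|X_i\|^2-d)^2/d=2 .$$
Since $P$ has mean zero, its Hermite expansion gives $\mathbb E\langle P(X_i),P(X_j)\rangle\le2t$ for $i\ne j$. Thus $\mathbb E\|\sum_i P(X_i)\|^2\le2ns$, and
$$
\mathbb E\|\hat S-S\|^2\le ndD'\qquad\text{for every } D'\ge\big(\sqrt D+\sqrt{2s/d}\big)^2. \tag{4}
$$

The next lemma uses the estimation argument of Wang, Chen, and Wu [22].

**Lemma 4.** *Let $D'$ be as in (4), and let $\gamma'=1/D'-1/s$. Then*
$$
\sum_i\mathrm{mmse}(X_i\mid\theta,T)\le\frac{ndr}{1+\gamma'r},\qquad
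\mathrm{mmse}(\theta\mid T)\le\frac{dtD'(1+\gamma'r)}{s}.
$$

*Proof.* Note that $1+\gamma'r>0$ because $r<s$. Write $\theta=(t/s)S+W$, where $W\sim N(0,(tr/s)I)$ is independent of the inputs and of $\omega$.

The vector $(s/t)\theta$ estimates $S$ with expected squared error $dsr/t$. Its error has mean zero and is independent of $\hat S-S$. The best convex combination of $(s/t)\theta$ and $\hat S$ therefore gives
$$
\mathrm{mmse}(S\mid\theta,T)\le d\Big(\frac1{nD'}+\frac t{sr}\Big)^{-1}=\frac{ndr}{1+\gamma'r}.
$$
By Lemma 1, applied given $\theta$, the left side equals $\sum_i\mathrm{mmse}(X_i\mid\theta,T)$.

For the second bound, estimate $\theta$ by $(t/s)\hat S$. The error is at most $d(t^2nD'/s^2+tr/s)$, which is the stated expression. ∎

### 4.1 Lower Bound for Interactive Algorithms

**Theorem 5.** *For all $n\ge2$, $d$, and $t\in(0,1)$, every interactive algorithm with cost at most $\varepsilon$ satisfies*
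$$4^{nk/d}\ge\frac s{D'}(1+\gamma'r)^{n-1}.$$

*Proof.* The transcript has at most $nk$ bits. Gaussians maximize entropy for a given second moment, so Lemma 4 gives
$$
nk\ln2\ge I(\theta;T)+I(X_1,\dots,X_n;T\mid\theta)\ge\frac d2\ln\frac{s}{D'(1+\gamma'r)}+\frac{nd}2\ln(1+\gamma'r).\qquad∎
$$

**Corollary 6.** *Fix $b>0$ and let $k=\lfloor bd\rfloor$. If $n,d\to\infty$ at any relative speed, the optimal cost in either model is $(1+o(1))/(n(4^b-1))$.*

*Proof.* The upper bound follows from (2). Suppose that the cost is at most $D/n$ along a subsequence, for a constant $D$. Theorem 5 with a fixed $s>\max\{1,D\}$ gives $4^b\ge1+1/D-1/s$ in the limit. Now let $s\to\infty$. ∎

For fixed $n$, we optimize over $s$. For $D\le s\le g$, define
$$
\Phi(s,g)=\ln\frac sD+(n-1)\ln(1+\gamma r),\qquad\gamma=\frac1D-\frac1s,\quad r=\frac{g-s}{n-1}, \tag{5}
$$
and let $\Phi^*=\max_{D\le s\le n}\Phi(s,n)$. For $g=n$, this $r$ agrees with the one above. Differentiating at $g=n$ gives
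$$
s(1+\gamma r)\,\partial_s\Phi=(1+\gamma r)-\Big(\frac sD-\frac ns\Big)=\frac n{n-1}\Big(1+\frac1D-\frac sD+\frac{n-2}s\Big).
$$
The last expression decreases in $s$, and is positive at $s=1$ and at $s=D$. At $s=n$, it is nonnegative exactly when $\varepsilon\ge1/2$.

Hence $e^{\Phi^*}=1/\varepsilon$ for $\varepsilon\ge1/2$. For $\varepsilon\le1/2$, the maximizer is $s=AD$ with $A$ as in (1), and there $1+\gamma r=A-1/(\varepsilon A)$. So $e^{\Phi^*}$ equals $A(A-1/(\varepsilon A))^{n-1}$.

Letting $d\to\infty$ in Theorem 5, and using continuity at $s=n$, we obtain
$$
b_{\rm int}(n,\varepsilon)\ge\frac{\Phi^*}{2n\ln2}. \tag{6}
$$

### 4.2 Lower Bound for One-Round Algorithms

In one round, a sender cannot tell which $t$ is in use, since its input is standard Gaussian for every $t$. A single message must therefore satisfy Lemma 4 for all $t$ at once. We integrate these constraints instead of choosing the strongest one. Define
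$$
B(n,\varepsilon)=\frac n2\log\Big(1+\frac1D\Big)-\frac12\Big(\frac D{1+D}\Big)^2\log\min\Big\{n,\frac1\varepsilon\Big\}.
$$

**Theorem 7.** *For all $n\ge2$ and $0<\varepsilon<1$, with $\gamma=1/D-1/s$,*
$$
n\,b_{\rm one}(n,\varepsilon)\ \ge\ \frac n{2\ln2}\int_0^1\frac{\gamma_+}{1+\gamma_+r}\,dt\ \ge\ B(n,\varepsilon)-4 .
$$

*Proof.* Let $M_i$ consist of the message of sender $i$ and $\omega$. Let $Y_\xi=\sqrt\xi X_i+N$, where $N$ is an independent standard Gaussian vector. The I-MMSE identity [8] states that $I(X;\sqrt\xi X+N)=\frac12\int_0^\xi\mathrm{mmse}(X\mid\sqrt\zeta X+N)\,d\zeta$ for every square-integrable $X$. Applying it with and without conditioning on $M_i$ gives
$$
k\ln2\ge I(M_i;Y_\xi)=\frac12\int_0^\xi\big(\mathrm{mmse}(X_i\mid Y_\zeta)-\mathrm{mmse}(X_i\mid Y_\zeta,M_i)\big)\,d\zeta .
$$

Given $X_i$, we have $\theta\sim N(tX_i,trI)$. Observing $\theta$ is thus equivalent to observing $Y_\zeta$ with $\zeta=t/r$, and $d\zeta=dt/r^2$. Given $\theta$ and $\omega$, the other messages are independent of the input and message of sender $i$. Letting $\xi\to\infty$ and summing over $i$, we get
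$$
2nk\ln2\ge\int_0^1\frac{ndr-\sum_i\mathrm{mmse}(X_i\mid\theta,T)}{r^2}\,dt .
$$
The integrand is nonnegative. By Lemma 4 with $D'=(\sqrt D+\sqrt{2n/d})^2$, it is at least $nd\gamma'/(1+\gamma'r)$. Letting $d\to\infty$ proves the first inequality. The second is a calculation, given in Appendix C. ∎

## 5 Algorithms with Interaction

We now match (6). In this section and the next, $n$ is fixed and $d\to\infty$.

### 5.1 Layers

A *layer* of precision $\eta$ from sender $i$ is a vector $y\sim N(x_i,I/\eta)$, drawn with fresh randomness. As in Wyner–Ziv coding, a layer takes fewer bits when the receiver can predict $x_i$. Appendix D derives the following lemma from the Poisson matching lemma [12].

**Lemma 8.** *Fix $\eta>0$ and $h\ge0$. A sender holding $x$ can draw a layer $y$ of precision $\eta$ and send $\frac d2\log(1+\eta h)+o(d)$ bits with the following property. Given any vector $p$ that is independent of the layer's randomness and satisfies $\|p-x\|^2\le hd+d^{2/3}$, the receiver recovers $y$ with probability $1-o(1)$, uniformly in $x$ and $p$.*

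We call $h$ the *tolerance* of the layer. The sender does not need to know $p$.

**Estimating the geometry.** Fix a small $\delta>0$, and rescale so that $\|x_i\|^2\le(1-3\delta)d$. Let $G_{ij}=\langle x_i,x_j\rangle/d$.

Each sender first sends a *sketch* $y_i$. This is a layer of precision $\delta$ and tolerance $1$, decoded with $p=0$. The receiver rounds the numbers $\langle y_i,y_j\rangle/d-\mathbb 1_{i=j}/\delta$ to a fine fixed grid. By Chebyshev's inequality, the resulting matrix is within $\delta$ of $G$ in operator norm with probability $1-o(1)$. Adding $2\delta I$ then gives a positive definite matrix $\hat G\succeq G$ with $\hat G_{ii}\le1$.

If $\hat G$ is not positive definite, or has a diagonal entry above $1$, the receiver outputs zero. Otherwise, $\hat G$ lies in a finite set that does not depend on $d$. The sketches are not used again.

**A scalar model.** Let $(\chi_1,\dots,\chi_n)\sim N(0,\hat G)$. Represent a layer of precision $\eta$ from sender $i$ by an observation of $\chi_i$ with independent $N(0,1/\eta)$ noise. Let $C$ be the covariance matrix of $\chi$ given the observations decoded so far. Initially $C=\hat G$, and decoding such a layer adds $\eta e_ie_i^{\mathsf T}$ to $C^{-1}$.

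The receiver applies the optimal linear estimators of this model to the actual layers. If $\nu_j$ is the noise in layer $j$, then for any coefficients $\alpha,\beta$,
$$
\frac1d\,\mathbb E\Big\|\sum_i\alpha_ix_i+\sum_j\beta_j\nu_j\Big\|^2=\alpha^{\mathsf T}G\alpha+\sum_j\frac{\beta_j^2}{\eta_j}.
$$
The squared norm has variance $O(d)$. Since $G\preceq\hat G$, the actual error per coordinate is at most the error in the model. This has two consequences.

- A layer from sender $i$ with tolerance $h\ge C_{ii}$ is recovered with probability $1-o(1)$.
- If the decoded layers give $\mathbf 1^{\mathsf T}C\mathbf 1\le nD$, the receiver estimates $\sum_ix_i$ with expected squared error at most $ndD$, apart from failures.

The number of layers will not depend on $d$, so the total failure probability is $o(1)$. The receiver projects its estimate of the mean onto the ball, so failures add $o(1)$ to the cost. After undoing the scaling, the cost is at most $\varepsilon/(1-3\delta)+o(1)$.

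Our bounds are continuous in $\varepsilon$, and $\delta$ is arbitrary. It therefore suffices to reach $\mathbf 1^{\mathsf T}C\mathbf 1\le nD$ in the scalar model, for every positive definite $\hat G$ with diagonal entries at most $1$.

### 5.2 The Optimal Algorithm

Giving all senders the same precision would overload a sender whose vector is hard to predict. We give them the same number of bits instead, and let the precisions adapt.

After the sketches, the receiver announces $\hat G$. Fix $U>0$ and a large integer $J$, and let $\tau=U/J$. Every party computes the same schedule, which cycles through the senders $J$ times. On the turn of sender $i$, the schedule contains a layer with
$$h=C_{ii},\qquad\eta=\tau/C_{ii},$$
and $C$ is then updated. In the second round, the senders transmit all their layers simultaneously. The receiver decodes them in the scheduled order.

Each sender uses at most $\frac J2\log(1+\tau)\le U/(2\ln2)$ bits per coordinate, up to $o(1)$. As $J\to\infty$, the final covariance converges to $C(U)$, where
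$$
\frac d{du}C^{-1}=\mathrm{diag}\Big(\frac1{C_{11}},\dots,\frac1{C_{nn}}\Big),\qquad C(0)=\hat G. \tag{7}
$$
Indeed, each cycle is an Euler step for (7), up to an $O(\tau^2)$ error. The solution exists for all $u\ge0$, because $C^{-1}$ increases and $1/C_{ii}\le(C^{-1})_{ii}$.

The next lemma says that no geometry is harder for this algorithm than the symmetric one in the lower bound.

**Lemma 9.** *If $\hat G$ is positive definite and $\mathrm{tr}\,\hat G\le n$, then $\mathbf 1^{\mathsf T}C(U)\mathbf 1<nD$ for every $U>\Phi^*/n$.*

The proof is in Appendix E. It tracks the error of the sum and the trace of $C$, and shows that both decrease at least as fast as in the symmetric case. A potential function built from $\Phi$ then decreases at rate at least $n$. Together with (6), this proves our main theorem.

**Theorem 10.** *For every $n\ge2$ and $0<\varepsilon<1$, we have $b_{\rm int}(n,\varepsilon)=\Phi^*/(2n\ln2)$. That is, $b_{\rm int}$ is given by (1) for $\varepsilon\le1/2$, and equals $\frac1{2n}\log\frac1\varepsilon$ for $\varepsilon\ge1/2$. Two rounds suffice.*

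For $n=2$, we have $A=1+1/D$, and (1) becomes $16^b=1+1/D^2$.

**Linear time:** Suppose that the layers are written on the board one at a time. The sender can then compute the prediction $p$ itself, and send $x_i-p$ by Lemma 2, with $w=1/\eta$ and a slightly larger $h$. The sketches are sent in the same way. The scalar model used only the first two moments of the noise and Chebyshev's inequality, so it still applies. Hence every rate above $b_{\rm int}$ is attained with $O(d)$ operations, where the constant depends on $n$, $\varepsilon$, and the rate.

## 6 Algorithms without Interaction

Without feedback, the senders do not know $\hat G$. They therefore send layers with decreasing tolerances, and accept that some will be undecodable, as in Heegard–Berger coding [9]. A lost layer biases the estimate toward zero. However, layers are lost only when the vectors predict each other poorly, and then these biases largely cancel.

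For $0\le\gamma<1/D$, define
$$
s(\gamma)=\frac D{1-\gamma D},\qquad
q(\gamma)=\min\Big\{1,\frac{(s(\gamma)-2-2D)_+}n\Big\},\qquad
h(\gamma)=\frac{1-q(\gamma)}{1+\gamma(1-q(\gamma))}.
$$
Fix a large integer $L$, and let $\eta=1/(DL)$. Each sender transmits its sketch and $L$ layers of precision $\eta$, with tolerances $h(0),h(\eta),\dots,h((L-1)\eta)$.

The receiver decodes each sender's layers in order. Let $\gamma_i$ be the total precision decoded so far from sender $i$. While some sender has $\gamma_i<1/D$ and $C_{ii}\le h(\gamma_i)$, the receiver decodes its next layer. The order of decoding depends only on $\hat G$.

**Lemma 11.** *When decoding stops, $\mathbf 1^{\mathsf T}C\mathbf 1\le nD$.*

*Proof.* Since $h(0)=1$, every $\gamma_i$ is positive. In the scalar model, the average of the decoded layers of sender $i$ is $Y_i=\chi_i+N_i$, where $N_i$ has variance $w_i=1/\gamma_i$. Let $\lambda_i=1-\gamma_iD$ be the fraction of its layers that are lost. Put $Z=\sum_i\lambda_iY_i$ and $\sigma^2=\mathrm{Var}\,Z$. We claim that
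$$\sigma^2\le\sum_i\lambda_iw_i. \tag{8}$$

Consider a sender with $\lambda_i>0$, and write $q_i=q(\gamma_i)$. Let $c_i$ be the variance of $\chi_i$ given $(Y_j)_{j\ne i}$. Then $C_{ii}=c_i/(1+\gamma_ic_i)$. The stopping condition $C_{ii}>h(\gamma_i)$ thus gives $c_i>1-q_i$.

It follows that $\hat Y_i=\mathbb E[Y_i\mid(Y_j)_{j\ne i}]$ has variance $\hat G_{ii}-c_i<q_i$. In particular, $q_i>0$. The residual $Y_i-\hat Y_i$ is uncorrelated with the other $Y_j$ and has variance at most $1+w_i$. Therefore
$$
\lambda_i\mathrm{Cov}(Y_i,Z)\le\lambda_i^2(1+w_i)+\lambda_i\sqrt{q_i}\,\sigma\le\lambda_i^2(1+w_i)+\frac{n\lambda_i^2q_i}2+\frac{\sigma^2}{2n}.
$$
Summing over these senders gives $\sigma^2\le\sum_i\lambda_i^2(2+2w_i+nq_i)$.

Since $q_i>0$, we have $s(\gamma_i)=D/\lambda_i>2D$. Hence $\lambda_i<1/2$ and $w_i=D/(1-\lambda_i)<2D$. So
$$
2+2w_i+nq_i\le s(\gamma_i)+2w_i-2D\le\frac D{\lambda_i}+\frac D{1-\lambda_i}=\frac{w_i}{\lambda_i},
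$$
which proves (8).

Now estimate $\sum_i\chi_i$ by $\sum_i(1-\lambda_i)Y_i$, which amounts to replacing each lost layer by zero. The error is $\sum_iN_i-Z$. By (8), its variance is
$$
\sum_iw_i-2\sum_i\lambda_iw_i+\sigma^2\le\sum_i(1-\lambda_i)w_i=nD .
$$
The optimal estimator does at least as well. ∎

**Theorem 12.** *For every $n\ge2$ and $0<\varepsilon<1$,*
$$B(n,\varepsilon)-4\ \le\ n\,b_{\rm one}(n,\varepsilon)\ \le\ B(n,\varepsilon)+1 .$$

*Proof.* The lower bound is Theorem 7. Letting $L\to\infty$ in the algorithm gives $(2\ln2)\,b_{\rm one}\le\int_0^{1/D}h(\gamma)\,d\gamma$. On this interval,
$$
\frac1{1+\gamma}-h(\gamma)=\frac{q}{(1+\gamma)(1+\gamma(1-q))}\ge\Big(\frac D{1+D}\Big)^2q .
$$
Substitute $\gamma=1/D-1/s$, and put $s_1=2+2D\le4\max\{1,D\}$. Then
$$
\int_0^{1/D}nq\,d\gamma=\int_{s_1}^\infty\frac{\min\{n,s-s_1\}}{s^2}\,ds=\ln\Big(1+\frac n{s_1}\Big)\ge\ln\min\Big\{n,\frac1\varepsilon\Big\}-\ln4 .
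$$
Combining these bounds proves the theorem. ∎

**Removing the shared randomness:** In this algorithm and in the two-round one, each sender shares its randomness only with the receiver. The usual sampling argument removes even this. Round the inputs to a fine net, which leaves $e^{O(d)}$ input tuples. For each sender, fix a list of $d^2$ independently sampled seeds. The sender picks one privately and transmits its index.

The squared error is at most $4$, so replacing one seed changes the expected error on a tuple by at most $4/d^2$. By McDiarmid's inequality and a union bound, some choice of lists preserves the error on all tuples up to $o(1)$. Thus Theorems 10 and 12 also hold with private randomness alone. In contrast, shared randomness strictly helps when sending a single number [3].

## 7 Comparison of the Algorithm Costs

Fix $D=n\varepsilon$ and let $n$ grow. Independent quantization needs $\frac n2\log(1+1/D)$ bits per coordinate in total. By Theorem 12, the best one-round algorithm saves
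$$\frac12\Big(\frac D{1+D}\Big)^2\log n+O(1)$$
of these bits.

With interaction, the maximizer of $\Phi(s,n)$ is $s=\sqrt{nD}+O(1)$. There, $1+\gamma r=1+1/D-2/\sqrt{nD}+O(1/n)$. By Theorem 10, the saving is
$$\frac{\sqrt{nD}}{(1+D)\ln2}+O(\log n).$$
Solving for $D$ at a fixed $b$ gives the expansions in Table 1. The hard inputs for the interactive bound are neither identical nor orthogonal: their pairwise inner products are about $\sqrt\varepsilon$.

At one bit per coordinate, $n$ times the cost of DRIVE tends to $0.571$. The optimal value for many senders is $1/3$. For two senders that interact, it is $1/\sqrt{15}\approx0.258$.

## 8 Discussion

We determined the high-dimensional cost of interactive mean estimation for every number of senders and every rate. With many senders, no combination of correlated rounding, joint decoding, bias, and interaction improves the leading term of independent unbiased quantization. These methods affect the second term, which we found in both models.

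Several questions remain. First, Theorem 12 does not give the exact one-round rate for a fixed $n$, even $n=2$. Second, the layers of Lemma 8 are not computationally efficient, and the constants in our linear-time algorithms grow quickly as the rate approaches the optimum. Practical versions would be valuable. Finally, (3) characterizes $V(\mathcal X,k)$ as a variational problem. Solving it in closed form for general $k$ appears difficult even for $\mathcal X=[0,1]$.

## References

[1] H. Asi, V. Feldman, K. Talwar. Optimal algorithms for mean estimation under local differential privacy. ICML, 2022.

[2] L. P. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. JMLR, 2020.

[3] R. Ben Basat, M. Mitzenmacher, S. Vargaftik. How to send a real number using a single bit (and some shared randomness). ICALP, 2021.

[4] T. Jiang, M. Gao, S. Cai. Exact minimax one-bit unbiased compression: heavy-tail necessity and finite-randomness approximation. arXiv:2609.27860.

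[5] J. Chen, T. Berger. Successive Wyner–Ziv coding scheme and its application to the quadratic Gaussian CEO problem. IEEE Trans. Inf. Theory, 2008.

[6] P. Davies, V. Gurunathan, N. Moshrefi, S. Ashkboos, D. Alistarh. New bounds for distributed mean estimation and variance reduction. ICLR, 2021.

[7] Y. Feng, P. Indyk, M. Kapralov, D. Krachun, B. Prokhorov. DASHQuant: provable quantization with a single randomized Hadamard transform. arXiv:2605.13810.

[8] D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. IEEE Trans. Inf. Theory, 2005.

[9] C. Heegard, T. Berger. Rate distortion when side information may be absent. IEEE Trans. Inf. Theory, 1985.

[10] B. Isik, W.-N. Chen, A. Özgür, T. Weissman, A. No. Exact optimality of communication-privacy-utility tradeoffs in distributed mean estimation. NeurIPS, 2023.

[11] R. D. Gill, B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. Bernoulli, 1995.

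[12] C. T. Li, V. Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. IEEE Trans. Inf. Theory, 2021.

[13] P. Mayekar, A. T. Suresh, H. Tyagi. Wyner–Ziv estimators: efficient distributed mean estimation with side-information. AISTATS, 2021.

[14] Y. Oohama. The rate-distortion function for the quadratic Gaussian CEO problem. IEEE Trans. Inf. Theory, 1998. For interaction, see V. Prabhakaran, K. Ramchandran, D. Tse, On the role of interaction between sensors in the CEO problem, Allerton, 2004.

[15] M. Safaryan, E. Shulgin, P. Richtárik. Uncertainty principle for communication compression in distributed and federated learning and the search for an optimal compressor. arXiv:2002.08958.

[16] A. T. Suresh, Z. Sun, J. H. Ro, F. Yu. Correlated quantization for distributed mean estimation and optimization. ICML, 2022.

[17] A. T. Suresh, F. X. Yu, S. Kumar, H. B. McMahan. Distributed mean estimation with limited communication. ICML, 2017.

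[18] S. C. Draper, G. W. Wornell. Side information aware coding strategies for sensor networks. IEEE JSAC, 2004.

[19] S. Vargaftik, R. Ben Basat, A. Portnoy, G. Mendelson, Y. Ben-Itzhak, M. Mitzenmacher. DRIVE: one-bit distributed mean estimation. NeurIPS, 2021.

[20] S. Vargaftik, R. Ben Basat, A. Portnoy, G. Mendelson, Y. Ben-Itzhak, M. Mitzenmacher. EDEN: communication-efficient and robust distributed mean estimation for federated learning. ICML, 2022.

[21] A. B. Wagner, S. Tavildar, P. Viswanath. Rate region of the quadratic Gaussian two-encoder source-coding problem. IEEE Trans. Inf. Theory, 2008.

[22] J. Wang, J. Chen, X. Wu. On the sum rate of Gaussian multiterminal source coding: new proofs and results. IEEE Trans. Inf. Theory, 2010.

[23] R. Zamir, M. Feder. On universal quantization by randomized uniform/lattice quantizers. IEEE Trans. Inf. Theory, 1992.

[24] R. Zamir, M. Feder. On lattice quantization noise. IEEE Trans. Inf. Theory, 1996.

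[25] A. Zandieh, M. Daliri, M. Hadian, V. Mirrokni. TurboQuant: online vector quantization with near-optimal distortion rate. arXiv:2504.19874.

[26] N. Zhang, M. Tao, J. Wang, F. Xu. Fundamental limits of communication efficiency for model aggregation in distributed learning: a rate-distortion approach. arXiv:2206.13984.

[27] J. Ziv. On universal quantization. IEEE Trans. Inf. Theory, 1985.

## A Analysis of Lattice Dithering

We prove Lemma 2. The best normalized second moment of a lattice in $\mathbb R^m$ tends to $1/(2\pi e)$ as $m\to\infty$ [24]. Hence, for every $\delta'>0$ and all large $m$, there is a lattice $\Lambda\subset\mathbb R^m$ whose Voronoi cell $\mathcal V$ has mean squared norm $mw$ and volume at least $(2\pi ew)^{m/2}e^{-\delta'm}$. We assume that $m$ divides $d$, since padding does not affect our limits.

Split $z$ into blocks $z_j\in\mathbb R^m$. Draw shared independent dithers $u_j$ uniformly from $\mathcal V$. Let $y_j$ be the point of $\Lambda+u_j$ nearest to $z_j$. The differences $y_j-z_j$ are independent and uniform on $\mathcal V$, whatever $z$ is.

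Let $\varphi$ be the density of $N(0,(h+w)I_m)$, and let $H(u)=\sum_{y\in\Lambda+u}\varphi(y)$. Then $\ln H$ is bounded, and $\mathbb EH(u_j)=1/\mathrm{vol}(\mathcal V)$. We encode $y_j$ by a prefix code of length at most
$$\ell_j=\log\frac{H(u_j)}{\varphi(y_j)}+2 .$$

The first bit states whether $\|y_j\|$ exceeds a large constant. If it does not, we use a Shannon code, with weights $\varphi$, on the boundedly many candidates. If it does, we write the lattice coordinates in $O(\log\|y_j\|)$ bits. This is within the bound because $\ell_j$ grows quadratically in $\|y_j\|$. The total work is $O(d)$.

By Jensen's inequality and $\mathbb E\|y\|^2\le(h+w)d$,
$$
\mathbb E\sum_j\ell_j\le\frac d2\log\Big(1+\frac hw\Big)+\frac{\delta'd}{\ln2}+\frac{2d}m .
$$
Choose $\delta'$ and $m$ so that the last two terms sum to at most $\delta d/2$. The $\ell_j$ are independent, and $\ell_j$ ranges over an interval of length $O(1+\|z_j\|)$. The squares of these lengths sum to $O(d)$. By Hoeffding's inequality, the encoding exceeds the budget with probability $e^{-\Omega(d)}$. ∎

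## B Optimality of Independent Quantization

We prove Theorem 3. Write $V=V(\mathcal X,k)$, which is finite by the crude quantizer, and let $V^*$ be the right side of (3). Since $Q_k$ is translation invariant, $V^*$ is also the supremum of
$$F=Q_k(X+\Delta)-\mathbb E\|\Delta-\mathbb E\Delta\|^2 .$$
Related dual witnesses for the average variance of one-bit scalar codes appear in [4].

### B.1 The basic inequality

Run an interactive algorithm on $X_1,\dots,X_n$, where $(X_i,\Delta_i)$ are independent copies of $(X,\Delta)$. Let $Y_i=X_i+\Delta_i-\mathbb E\Delta$.

Fix $\omega$ and all inputs other than $X_i$. The transcript is then determined by the bits of sender $i$, so $\mathbb E[Y_i\mid T]$ takes at most $2^k$ values. Since $Y_i$ is independent of what we fixed, $\mathrm{mmse}(Y_i\mid T)\ge Q_k(X+\Delta)$. By Lemma 1,
$$\mathbb E\Big\|n\hat x-\sum_iY_i\Big\|^2\ge\sum_i\mathrm{mmse}(Y_i\mid T)\ge nQ_k(X+\Delta).$$
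Write $\mathcal E=n\hat x-\sum_iX_i$ and expand the square. This gives
$$
\mathbb E\|\mathcal E\|^2\ge nF+2\,\mathbb E\Big\langle\mathcal E,\sum_i(\Delta_i-\mathbb E\Delta)\Big\rangle. \tag{9}
$$

For an unbiased algorithm the last term vanishes, so its cost is at least $V^*/n$. Taking $n=1$ gives $V^*\le V$.

### B.2 Biased algorithms

We integrate by parts, as in the van Trees inequality [11]; see [2] for its use under communication constraints. Consider an algorithm with cost $c$.

For $\vartheta\in\mathbb R^d$, reweight the law of $(X,\Delta)$ proportionally to $e^{\langle\vartheta,\Delta\rangle}$. Let $F(\vartheta)$ be the resulting value of $F$, and let $\beta(\vartheta)=\mathbb E_\vartheta\mathcal E$. The support is finite, so $F$ is continuous and $\beta$ is smooth. Differentiating the product measure shows that the last term of (9) equals $2\,\mathrm{div}\,\beta(\vartheta)$. Also, $\|\beta\|\le n\sqrt c$.

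Fix $\delta>0$. Choose a smooth, compactly supported probability density $f$ on whose support $F\ge F(0)-\delta$. Integrating (9) against $f$ gives
$$
n^2c\ge n(F(0)-\delta)-2\int\langle\nabla f,\beta\rangle\ge n(F(0)-\delta)-2n\sqrt c\int\|\nabla f\| .
$$
The density $f$ does not depend on $n$, and $c=O(1/n)$ for near-optimal algorithms. Hence $\liminf nc\ge F(0)-\delta$. Taking the supremum gives $\liminf nc\ge V^*$.

### B.3 A matching quantizer

It remains to show that $V\le V^*$. Fix $\delta\in(0,1)$, and let $R=(V^*+\delta)/(2\delta)$.

Consider a game in which one player chooses $x\in\mathcal X$ and a vector $z$ with $\|z\|\le R$. The other chooses a codebook $\mathcal C$ of $2^k$ points in a fixed ball that contains every such $x+z$. The payoff to the first player is
$$
\mathrm{dist}(x+z,\mathcal C)^2-\|z\|^2=\min_{y\in\mathcal C}\big(\|y-x\|^2-2\langle y-x,z\rangle\big).
$$
Against any finitely supported distribution of $(x,z)$, some codebook holds the expected payoff to at most $V^*$. Restricting codewords to the ball loses nothing, since we can project them onto it.

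The payoff is uniformly continuous. The minimax theorem, applied to fine finite nets, gives a finitely supported random codebook with expected payoff at most $V^*+\delta$ for every $(x,z)$. The parties draw this codebook using shared randomness.

Now fix $x$. The randomized rules for choosing $y$ from the drawn codebook form a compact convex set. The quantity $\mathbb E[\|y-x\|^2-2\langle y-x,z\rangle]$ is affine in the rule and affine in $z$. A second application of the minimax theorem gives a rule with
$$
\mathbb E\|y-x\|^2+2R\,\|\mathbb Ey-x\|\le V^*+\delta .
$$
This condition is closed in $x$ and the rule, so the rule can be chosen measurably in $x$. Its bias $\mu=\mathbb Ey-x$ has norm at most $\delta$.

Finally, the parties toss a shared coin. With probability $1-\delta$, the sender uses this rule. Otherwise, it sends $x-(1-\delta)\mu/\delta$ with the crude quantizer, using $\rho=1+\max_{x\in\mathcal X}\|x\|$. The result is unbiased, and its variance is at most $V^*+\delta+\delta\rho^2(d+1)^2$. Letting $\delta\to0$ completes the proof. ∎

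## C The Integral in Theorem 7

Let $\Gamma=1/D$, $\alpha=1/(1+\Gamma)$, and $s_0=\max\{1,D\}$. Then $n/s_0=\min\{n,1/\varepsilon\}$. Since $\int_0^1\frac{\Gamma}{1+\Gamma r}\,dt=\ln(1+\Gamma)$,
$$
n\ln(1+\Gamma)-n\int_0^1\frac{\gamma_+}{1+\gamma_+r}\,dt=\frac n{n-1}\int_1^n\frac{\min\{\Gamma,1/s\}}{(1+\Gamma r)(1+\gamma_+r)}\,ds. \tag{10}
$$

The range $s<s_0$ is empty unless $D>1$. In that case it contributes at most $\frac{n(D-1)}{(n-1)D}\le1$.

For $s\ge s_0$, we have
$$\frac1{1+\Gamma r}\le\alpha+t,\qquad\frac1{1+\gamma r}\le\alpha+t+\frac1s .$$
Both left sides lie in $[\alpha,1]$, and $t\le s/n$. Their product is therefore at most $\min\{1,\alpha^2+2s/n+1/s\}$. Writing $\frac n{n-1}=1+\frac1{n-1}$, we see that this range contributes at most
$$
\alpha^2\ln\frac n{s_0}+2+1+\frac{\ln n}{n-1}\le\alpha^2\ln\frac n{s_0}+4 .
$$
So (10) is at most $\alpha^2\ln(n/s_0)+5$. The claim follows because $5/(2\ln2)<4$. ∎

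## D Sending a Layer

We prove Lemma 8 using the Wyner–Ziv construction of [12]. Successive decoding of such layers, for a known Gaussian source, appears in [5, 18].

The Poisson matching lemma [12, Lemma 1] states the following. For a $\sigma$-finite measure on a Polish space, one Poisson process defines a sample $U_P\sim P$ for every distribution $P$ that has a density with respect to this measure. Any two such distributions satisfy
$$\Pr[U_Q\ne U_P\mid U_P]\le1-\Big(1+\frac{dP}{dQ}(U_P)\Big)^{-1}.$$

Let $\ell=\lceil\frac d2\log(1+\eta h)+d^{3/4}\rceil$, and work on $\mathbb R^d\times\{0,1\}^\ell$. Let $\varphi_1$ and $\varphi_2$ be the densities of $N(x,I/\eta)$ and $N(p,(h+1/\eta)I)$. The sender takes $P=\varphi_1\times\mathrm{Uniform}$, computes $(y,j)=U_P$, and sends $j$. The receiver takes $Q_j$ to be the product of $\varphi_2$ and the point mass at $j$, and computes $U_{Q_j}$.

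Apply the lemma for each fixed label, on the event that this label is sent, and sum over the labels. The failure probability is at most $\mathbb E\min\{1,2^{-\ell}\varphi_1(y)/\varphi_2(y)\}$. Moreover,
$$
\ln\frac{\varphi_1(y)}{\varphi_2(y)}=\frac d2\ln(1+\eta h)-\frac{\eta\|y-x\|^2}2+\frac{\|y-p\|^2}{2(h+1/\eta)} .
$$
By Chebyshev's inequality, the sum of the last two terms is at most $O(d^{2/3})$ with probability $1-o(1)$. Hence the failure probability tends to zero. ∎

## E Analysis of the Optimal Algorithm

We prove Lemma 9. Let $a=\mathbf 1^{\mathsf T}C\mathbf 1/n$ and $g=\mathrm{tr}\,C$, so that $0<a\le g$. Equation (7) can be written as
$$C'=-\sum_i\frac{Ce_ie_i^{\mathsf T}C}{C_{ii}} .$$

### E.1 Two differential inequalities

Let $\kappa_i=(C\mathbf 1)_i$, so that $\sum_i\kappa_i=na$. By the Cauchy–Schwarz inequality,
$$
-a'=\frac1n\sum_i\frac{\kappa_i^2}{C_{ii}}\ge\frac{na^2}g. \tag{11}
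$$
Similarly, $\|Ce_i\|^2\ge C_{ii}^2+(\kappa_i-C_{ii})^2/(n-1)$. A further application of Cauchy–Schwarz gives
$$
-g'=\sum_i\frac{\|Ce_i\|^2}{C_{ii}}\ge K(a,g),\qquad\text{where } K(s,g)=g+\frac{(ns-g)^2}{(n-1)g}. \tag{12}
$$

### E.2 An identity

In the notation of (5), we have $g=s+(n-1)r$ and $K(s,g)=n(s^2+(n-1)r^2)/g$. The partial derivatives of $\Phi$ are
$$
\Phi_s=\frac1s+\frac{(n-1)r/s^2-\gamma}{1+\gamma r},\qquad\Phi_g=\frac\gamma{1+\gamma r}\ge0 .
$$
Therefore
$$
\Phi_s\cdot\frac{ns^2}g+\Phi_g\cdot K(s,g)=\frac ng\Big(s+\frac{(n-1)r+\gamma(n-1)r^2}{1+\gamma r}\Big)=n. \tag{13}
$$

### E.3 The potential

The derivative $\Phi_s$ can be negative, so we cannot use $\Phi(a,g)$ itself as a potential. While $a>D$, define instead
$$
\Psi(u)=\max_{0\le\xi\le1}\Phi\big(D+\xi(a(u)-D),\,g(u)\big).
$$
This function is positive and locally Lipschitz. Consider a point where it is differentiable. Let $\xi$ be a maximizer there, and put $s=D+\xi(a-D)$. Then $\Psi'=\xi\Phi_sa'+\Phi_gg'$, with the partial derivatives taken at $(s,g)$. Since $\Phi(D,g)=0$, we have $\xi>0$. There are two cases.

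- **Case $\xi=1$.** Here $s=a$ and $\Phi_s\ge0$. By (11), (12), and (13), we get $\Psi'\le-n$.
- **Case $0<\xi<1$.** Here $\Phi_s=0$, so $\gamma s=1+\gamma r+(n-1)r/s>\gamma r$. As $\gamma>0$, it follows that $ns-g=(n-1)(s-r)>0$. Since $a\ge s$, we get $K(a,g)\ge K(s,g)$. By (12) and (13), $\Psi'\le-\Phi_gK(s,g)=-n$.

Thus $\Psi'\le-n$ almost everywhere while $a>D$. If $a(0)>D$, then $\Psi(0)\le\Phi^*$, because $a(0)\le g(0)\le n$ and $\Phi_g\ge0$. Since $\Psi$ is positive, $a$ must be at most $D$ by time $\Phi^*/n$. By (11), $a$ is strictly decreasing, so $a(U)<D$ for every $U>\Phi^*/n$. ∎
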